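\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Oh}{\mathcal{O}}

\keywords{asymptotic expansions, error bounds, best constants, Hurwitz zeta function, Riemann zeta function, terminants}
\subjclass[2020]{41A60, 30E15, 11M35, 33B20}

\begin{document}

\title[Optimal error bounds for the Hurwitz zeta function]{Optimal error bounds for the asymptotic expansion\\ of the Hurwitz zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest constant $K$ such that, along a given ray, the $N$th remainder of the large-$a$ expansion of $\zeta(s,a)$ is at most $K$ times the first neglected term. Put $p=s+2N-1$. We give explicit bounds for $K$ that are optimal up to an absolute factor for all $N$, all complex $s$ with $\Re(p)>0$ and all rays in the cut plane. We also determine $K$ asymptotically for large $N$ and $|p|$, uniformly in the other parameters. For positive $a$, Backlund's factor $|p|/\Re(p)$ is replaced by the smaller of $\frac12+\frac12|p|/\Re(p)$ and $\frac74+C|p|^{1/2}$, where $C=1.467\ldots$ is best possible. If in addition $\Re(p)\ge1$, we find $K$ up to a bounded additive error for every $N$.
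\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

The Hurwitz zeta function $\zeta(s,a)$ is the analytic continuation of the series $\sum_{n\ge0}(n+a)^{-s}$ to $s\neq1$ and $|\arg a|<\pi$. A standard way of computing it, and with it the Riemann zeta function, is to truncate its large-$a$ asymptotic expansion (see \cite[eq. 25.11.43]{NIST} and \cite{Johansson}). For a positive integer $N$, we write
\begin{equation}\label{exp}
\zeta(s,a)=\frac12a^{-s}+\frac{a^{1-s}}{s-1}+a^{1-s}\left(\sum_{n=1}^{N-1}T_n(s,a)+R_N(s,a)\right),\qquad T_n(s,a)=\frac{B_{2n}}{(2n)!}\frac{(s)_{2n-1}}{a^{2n}},
\end{equation}
with the usual notation for the Bernoulli numbers and the Pochhammer symbol. Throughout the paper,
\[
p=s+2N-1,\qquad \rho=|p|^{\frac12},\qquad \alpha=\arg p,\qquad \theta=\arg a,\qquad \psi=\theta-\alpha .
\]
Unless stated otherwise, we assume that $s\ne1$, $\Re(p)>0$ and $|\theta|<\pi$. All implied constants are absolute.

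Backlund \cite{Backlund} proved that $|R_N(s,a)|\le|T_N(s,a)||p|/\Re(p)$ for positive integers $a$. Nemes \cite{Nemes} treated complex $a$ by means of Dingle's basic terminant \cite{Dingle},
\[
\Pi_p(w)=\tfrac12\Lambda_p(we^{\frac\pi2i})+\tfrac12\Lambda_p(we^{-\frac\pi2i}),\qquad \Lambda_p(z)=z^pe^z\Gamma(1-p,z).
\]
He showed in \cite[Theorem 1.1]{Nemes} (see also Paris \cite{Paris2}) that, under our assumptions,
\begin{equation}\label{rep}
R_N(s,a)=T_N(s,a)\Theta_N(s,a),\qquad \Theta_N(s,a)=\frac1{\zeta(2N)}\sum_{n=1}^\infty\frac{\Pi_p(2\pi an)}{n^{2N}} .
\end{equation}
Thus, if $(s)_{2N-1}\ne0$, the best constant in the inequality $|R_N|\le K|T_N|$ on the ray $\arg a=\theta$ is
\[
K_N(s,\theta)=\sup_{r>0}|\Theta_N(s,re^{i\theta})| .
\]
Let $\kappa(\theta)=1$ for $|\theta|\le\frac\pi4$, let $\kappa(\theta)=|\csc2\theta|$ for $\frac\pi4<|\theta|<\frac\pi2$, and let $\chi(x)=\pi^{1/2}\Gamma(\frac x2+1)/\Gamma(\frac x2+\frac12)$. By \cite[Theorem 1.2 and Proposition A.1]{Nemes}, each of the quantities
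\begin{equation}\label{old}
\begin{gathered}
\frac{|p|}{\Re(p)}\sec^{\Re(p)+1}\Big(\frac\theta2\Big)\max(1,e^{-\Im(s)\theta}),\\
1+\frac{|p|}{\Re(p)}\chi(\Re(p))\max(1,e^{-\Im(s)\theta}),\qquad \frac{\Gamma(\Re(p))}{|\Gamma(p)|}\kappa(\theta)
\end{gathered}
\end{equation}
is an upper bound for $K_N(s,\theta)$, the second for $|\theta|\le\frac\pi2$ and the third for $|\theta|<\frac\pi2$. The other terminant estimates for complex $p$ in \cite[Appendix A]{Nemes}, and those collected more recently in \cite[Appendix B]{Nemes2}, contain similar factors. For real $s$, the results of \cite{Nemes} are realistic; see also Brent \cite{Brent} for the related case of $\log\Gamma$. For complex $s$, it is pointed out in \cite[Section 5]{Nemes} that they may be far from the truth when $|\Im(s)|$ is much larger than $N^{1/2}$, or when $\Im(s)\theta$ is large and negative.

Our aim is to determine the size of $K_N(s,\theta)$ for all admissible values of the parameters. The relevant angle turns out to be $\psi$ rather than $\theta$, and the answer involves the complementary error function. For $|\alpha|\le\frac\pi2$, we define
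\begin{equation}\label{gdef}
g_\alpha(\omega)=e^{\frac i2\alpha}\int_0^{+\infty}\exp\left(ie^{\frac i2\alpha}\omega t-\tfrac12t^2\right)dt,\qquad m_\alpha(y)=\sup_{x\in\mathbb R}|g_\alpha(x+iy)|,\qquad C(\alpha)=\tfrac12m_\alpha(0).
\end{equation}
By Proposition \ref{propm}, $C(\alpha)$ is a non-decreasing function of $|\alpha|$, and
\[
\sqrt{\frac\pi8}=C(0)\le C(\alpha)\le C\Big(\frac\pi2\Big)=\frac12\max_{x\in\mathbb R}\left|\int_x^{+\infty}e^{it^2/2}dt\right|\le3\sqrt{\frac\pi8}.
\]
Tables of the Fresnel integrals give $C(\frac\pi2)=1.467\ldots$; this numerical value is not used in the proofs. Finally, for $\pm\psi\ge\frac\pi2$ we put
\[
h=\Re(p)\log\frac{\cos\alpha}{|\sin\theta|}-\Im(p)\Big(\psi\mp\frac\pi2\Big).
\]
This quantity vanishes for $|\psi|=\frac\pi2$ and is positive for $|\psi|>\frac\pi2$ (see \eqref{hint}).

Our first theorem gives explicit error bounds.

\begin{theorem}\label{thm1}
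Let $N$ be a positive integer, and let $s\neq1$, $\Re(p)>0$ and $|\theta|<\pi$. Then
\begin{align}
K_N(s,\theta)&\le\min\left(\frac{1+\sec\psi}{2},\;\kappa(\psi)+\frac{2\sec^3\psi}{|p|}\right)&&\text{if }|\psi|<\tfrac\pi2,\label{b1}\\
K_N(s,\theta)&\le\frac74+C(\alpha)|p|^{\frac12}&&\text{if }|\psi|\le\tfrac\pi2,\label{b2}\\
K_N(s,\theta)&\le\pi\left|\frac{p^pe^{-p}}{\Gamma(p)}\right|e^h+\frac74+C(\alpha)|p|^{\frac12}&&\text{if }|\psi|>\tfrac\pi2.\label{b3}
\end{align}
\end{theorem}

The half-plane $|\psi|\le\frac\pi2$ always contains the positive real axis. No exponential factor occurs in this half-plane, however large $\Im(s)$ is.

The second theorem shows that these bounds have the right order everywhere, and it gives the best constant asymptotically on every ray. Let $U$ be the smallest of those right-hand sides in Theorem \ref{thm1} that apply, and let
\[
b=\begin{cases}\frac12&\text{if }|\psi|\le\frac\pi4,\\[2pt] \frac12|\sin2\psi|&\text{if }\frac\pi4<|\psi|\le\frac\pi2,\\[2pt] -\sqrt{2h\Re(p)}/|p|&\text{if }|\psi|>\frac\pi2.\end{cases}
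\]

\begin{theorem}\label{thm2}
There is an absolute constant $c_0>0$ such that, under the assumptions of Theorem \ref{thm1},
\begin{equation}\label{order}
c_0U\le K_N(s,\theta)\le U .
\end{equation}
Moreover,
\begin{equation}\label{asy}
K_N(s,\theta)=\tfrac12|p|^{\frac12}\,m_\alpha\big(|p|^{\frac12}b\big)\left(1+\Oh(4^{-N})+o(1)\right)
\end{equation}
as $|p|\to+\infty$, uniformly with respect to $N$, $\alpha$ and $\theta$. For $|\psi|\le\frac\pi2$, the term $o(1)$ is $\Oh(|p|^{-1/3})$.
\end{theorem}

Taking $|\psi|=\frac\pi2$, we see that $C(\alpha)$ in \eqref{b2} cannot be decreased for any $\alpha$. Since $m_\alpha(y)\sim1/y$ as $y\to+\infty$, the terms $\kappa(\psi)$ and $\frac12\sec\psi$ in \eqref{b1} cannot be multiplied by a constant smaller than $1$ either.

For positive $a$ we also obtain the exact dependence on $N$. This is the sharp form of Backlund's estimate.

\begin{theorem}\label{thm3}
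Let $N$ be a positive integer, and let $s\ne1$ and $\Re(p)\ge1$. Then
\begin{equation}\label{pos}
K_N(s,0)=\frac{|p|^{\frac12}}{2\zeta(2N)}\,m_\alpha\bigg(\frac{\Re(p)}{|p|^{\frac12}}\bigg)+\Oh(1)=\frac{C(\frac\pi2)}{\zeta(2N)}|\Im(s)|^{\frac12}+\Oh(\Re(p)).
\end{equation}
Both formulae remain true if the supremum defining $K_N(s,0)$ is taken over positive integers $a$ only.
\end{theorem}

The proofs use an error function approximation of the incomplete gamma function. The form of this approximation and the variable $\eta$ below are due to Temme \cite{Temme1,Temme2}. Dunster \cite{Dunster} derived such expansions for complex order, with error bounds, from a differential equation, and Paris \cite{Paris1} applied Temme's expansion to $\zeta(s)$ on the critical line. We need a numerical error bound that holds for all $p$ with $\Re(p)>0$, and we prove one directly.

Section \ref{sec2} contains the approximations for the terminant. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. In Section \ref{sec5}, we turn to the Riemann zeta function and prove Theorem \ref{thm3}. The hypotheses and the earlier bounds are discussed in Section \ref{sec6}. The properties of $g_\alpha$ and $m_\alpha$ are established in Appendix \ref{app}, which does not depend on the other sections.

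\section{Approximations for the basic terminant}\label{sec2}

In this section, $p$ is any complex number with $\Re(p)>0$, and $\theta=\arg w$. We have $\overline{\Pi_p(w)}=\Pi_{\bar p}(\bar w)$, and conjugation changes the signs of $\alpha$, $\theta$ and $\psi$. Here and later, we may therefore assume that $\psi\le0$.

Differentiating the definition of $\Lambda_p$ gives
\begin{equation}\label{ode}
z\Lambda_p'(z)=(z+p)\Lambda_p(z)-z,
\end{equation}
and rotating the path in \cite[eq. 8.6.5]{NIST} gives
\begin{equation}\label{int}
\Lambda_p(z)=z\int_0^{\infty e^{i\gamma}}e^{-zu}(1+u)^{-p}du,\qquad|\gamma|<\pi,\quad|\gamma+\arg z|<\tfrac\pi2 .
\end{equation}

\begin{proposition}\label{prop1}
If $|\arg z-\alpha|\le\frac\pi2$, then $|\Lambda_p(z)|\le1$. If $|\psi|<\frac\pi2$, then
\begin{equation}\label{rat}
|\Pi_p(w)|\le\frac{1+\sec\psi}2,\qquad\left|\Pi_p(w)-\frac{w^2}{w^2+p^2}\right|\le\frac{2\sec^3\psi}{|p|}.
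\end{equation}
\end{proposition}

\begin{proof}
If $|\gamma+\alpha|\le\frac\pi2$ and $t\ge0$, then
\[
\frac{d}{dt}\Re\big(p\log(1+te^{i\gamma})\big)=\frac{\Re(pe^{i\gamma})+t\Re(p)}{|1+te^{i\gamma}|^2}\ge0 .
\]
Hence $|(1+u)^{-p}|\le1$ on the ray $\arg u=\gamma$.

Let $\varphi=\arg z-\alpha$. If $|\varphi|\le\frac\pi2$, take $\gamma=-\arg z$ and $M=1$. If $\frac\pi2<\pm\varphi<\pi$, take $\gamma=-\alpha\mp\frac\pi2$ and $M=|\csc\varphi|$. In both cases $|\gamma+\alpha|\le\frac\pi2$, $\cos(\gamma+\arg z)=1/M$ and $|z+p|\ge|p|/M$. From \eqref{int} we obtain
\[
|\Lambda_p(z)|\le M,\qquad|z\Lambda_p'(z)|=\left|z\int_0^{\infty e^{i\gamma}}(1-zu)e^{-zu}(1+u)^{-p}du\right|\le M+M^2 .
\]
By \eqref{ode}, it follows that $|\Lambda_p(z)-z/(z+p)|\le(M^2+M^3)/|p|$. At the two points $z=we^{\pm\frac\pi2i}$, the values of $M$ are $1$ and $\sec\psi$, and the mean of the two values of $z/(z+p)$ is $w^2/(w^2+p^2)$. This proves \eqref{rat}.
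\end{proof}

For $|\arg\lambda|<\pi$, let
\[
f(\lambda)=\lambda-1-\log\lambda,\qquad q(\lambda)=\frac{2f(\lambda)}{(\lambda-1)^2}=\int_0^1\frac{2t\,dt}{1+t(\lambda-1)},\qquad\eta(\lambda)=(\lambda-1)q(\lambda)^{\frac12},
\]
with the principal square root. The integral shows that $q>0$ for $\lambda>0$, and that $-\arg(\lambda-1)<\arg q<0$ for $\Im(\lambda)>0$. Thus $\eta$ is analytic, satisfies $\frac12\eta^2=f$, and maps the upper and lower half-planes into themselves. It extends continuously to the upper side of the negative axis. It vanishes only at $\lambda=1$, where $\eta=\lambda-1-\frac13(\lambda-1)^2+\cdots$, and it tends to infinity as $\lambda\to0$ or $\lambda\to\infty$. Consequently, there is an absolute constant $0<c_1\le1$ such that
\begin{equation}\label{etalow}
|\eta(\lambda)|\ge c_1\min(1,|\lambda-1|)\qquad\text{for }\Re(\lambda)\ge0,\ \lambda\ne0.
\end{equation}

We also write $\Gamma(p)=\sqrt{2\pi}\,p^{p-1/2}e^{-p+J(p)}$, where $J$ is Binet's function. Binet's formula $J(p)=2\int_0^{+\infty}\arctan(t/p)(e^{2\pi t}-1)^{-1}dt$ shows that $\Re(J(p))\ge0$. Stieltjes' bound \cite[\S5.11(ii)]{NIST} gives $|J(p)|\le\sec^2(\frac\alpha2)/(12|p|)\le1/(6|p|)$. Therefore
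\begin{equation}\label{binet}
|e^{-J(p)}|\le1,\qquad|e^{-J(p)}-1|\le\min(2,|J(p)|)\le(3|p|)^{-\frac12}.
\end{equation}

\begin{proposition}\label{prop2}
If $0\le\mp\psi\le\frac\pi2$, then
\begin{equation}\label{unif}
\left|\Pi_p(w)\pm\tfrac i2\rho\,g_\alpha\big(\pm\rho\,\eta(\pm iw/p)\big)\right|\le\tfrac74 .
\end{equation}
\end{proposition}

\begin{proof}
By conjugation and \eqref{gid}, it suffices to treat the upper signs. For $0\le\arg\lambda\le\pi$, put
\[
L=\Lambda_p(pe^{-\pi i}\lambda),\qquad A=-i\rho\,g_\alpha(\rho\,\eta(\lambda)),\qquad D=L-A .
\]
If $\lambda=iw/p$, then $2\Pi_p(w)=L+\Lambda_p(we^{\frac\pi2i})$, and the last term has modulus at most $1$ by Proposition \ref{prop1}. So it is enough to show that $|D|\le\frac52$.

For fixed $p$, we have $L\to0$ as $\lambda\to0$, and $L\to1$ as $\lambda\to\infty$ \cite[\S8.11(i)]{NIST}. The function $A$ is bounded by \eqref{gup}. By the Phragm\'en--Lindel\"of principle, we need only consider real $\lambda\ne0$.

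Suppose first that $\lambda<0$. Then $|L|\le1$ by Proposition \ref{prop1}. Also $|\Im(\eta^2)|=2\pi$, so $|\eta|\ge\sqrt{2\pi}$, and \eqref{gup} yields
\[
|A|\le\sqrt{2/\pi}+\sqrt{2\pi|p|}\,e^{-\pi|p|}\le\sqrt{2/\pi}+e^{-\frac12}<\tfrac32 .
\]

Next, let $\lambda=1$, so that $A=-i\sqrt{\pi p/2}$. For $p>0$, formula \eqref{int} reads $L=-p\int e^{pf(t)}dt$, along a ray from $1$ to infinity in the second quadrant. We deform this ray into the path of steepest descent $t=v\cot v+iv$, $0\le v<\pi$. On this path, $-f(t)$ equals
\[
u(v)=x(v)+\log\frac v{\sin v},\qquad\text{where }x(v)=1-v\cot v .
\]
The function $u$ increases from $0$ to $+\infty$, and $u'=x'+x/v$. Hankel's integral for $1/\Gamma(p)$, taken along this path and its reflection, gives
\[
p\int_0^\pi e^{-pu}dv=\frac{\pi p^pe^{-p}}{\Gamma(p)}=\sqrt{\pi p/2}\,e^{-J(p)} .
\]
Hence
\[
L=p\int_0^\pi e^{-pu}x'(v)\,dv-i\sqrt{\pi p/2}\,e^{-J(p)},
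\]
and this extends to $\Re(p)>0$ by analytic continuation. The Maclaurin series $x=\frac13v^2+\cdots$ has non-negative coefficients, so $vx'/x$ increases from the value $2$. Therefore $j=x'/u'=vx'/(vx'+x)$ increases from $\frac23$ and stays below $1$. Integration by parts turns the first term of $L$ into $\frac23+\int e^{-pu}dj$. Together with \eqref{binet}, this shows that
\begin{equation}\label{D1}
\left|D(1)-\tfrac23\right|\le\tfrac13+\sqrt{\pi/6}.
\end{equation}

Finally, let $\lambda>0$, and use $\eta\in\mathbb R$ as the variable. We have $d\lambda/d\eta=\lambda\eta/(\lambda-1)$, so \eqref{ode} and \eqref{gid} give
\[
\frac{dD}{d\eta}=-p\eta\,(D-c),\qquad c(\eta)=\frac\lambda{\lambda-1}-\frac1\eta .
\]
The function $c$ is smooth, with $c(-\infty)=0$, $c(0)=\frac23$ and $c(+\infty)=1$. We claim that it is increasing. Since $c'=\eta^{-2}(1-\lambda q^{3/2})$, this amounts to $2f(\lambda)\le(\lambda-1)^2\lambda^{-2/3}$. Equality holds at $\lambda=1$, and
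\[
\frac d{d\lambda}\left((\lambda-1)^2\lambda^{-\frac23}-2f(\lambda)\right)=2(\lambda-1)\lambda^{-\frac53}\left(\frac{2\lambda+1}3-\lambda^{\frac23}\right).
\]
The last factor is non-negative by the inequality of the means, and the claim follows. Solving the differential equation, we find
\[
D=c(\eta)+e^{-p\eta^2/2}\left(D(1)-\tfrac23\right)-\int_0^\eta e^{-p(\eta^2-\xi^2)/2}c'(\xi)\,d\xi ,
\]
where $D(1)$ is the value at $\lambda=1$. Both exponentials have modulus at most $1$. By \eqref{D1},
\[
|D|\le c+\left|c-\tfrac23\right|+\tfrac13+\sqrt{\pi/6}\le\tfrac53+\sqrt{\pi/6}<\tfrac52 .\qedhere
\]
\end{proof}

\section{Proof of the error bounds}\label{sec3}

In this section, we prove Theorem \ref{thm1}. Put
\[
P=\sup_{r>0}|\Pi_p(re^{i\theta})| .
\]
By \eqref{rep}, $K_N(s,\theta)\le P$, so it suffices to prove the bounds for $P$.

The supremum of $|w^2/(w^2+p^2)|$ on the ray $\arg w=\theta$ is $\kappa(\psi)$, so \eqref{b1} follows from \eqref{rat}. The argument of $g_\alpha$ in \eqref{unif} lies in the closed upper half-plane, where $|g_\alpha|\le m_\alpha(0)$ by Proposition \ref{propm}. This proves \eqref{b2}.

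For \eqref{b3}, let $\psi=-\frac\pi2-\delta$ with $\delta>0$, and write $\lambda=iw/p=re^{-i\delta}$. As in \cite[Proposition A.5]{Nemes}, we use the connection formula stated in the proof of that proposition:
\begin{equation}\label{conn}
\Pi_p(w)-\Pi_p(we^{\pi i})=-\pi i\frac{e^{\frac\pi2ip}w^pe^{-iw}}{\Gamma(p)}=-i\sqrt{\pi p/2}\,e^{-J(p)}e^{-pf(\lambda)} .
\end{equation}
Since $\theta>-\pi$, we have $|\alpha-\delta|<\frac\pi2$ and $\delta<\pi$. The angle $\psi$ belonging to $we^{\pi i}$ is $\frac\pi2-\delta$, so $|\Pi_p(we^{\pi i})|$ is at most the right-hand side of \eqref{b2}. Further,
\[
\log|e^{-pf(\lambda)}|=\Re(p)(1+\log r)+\Im(p)\delta-|p|r\cos(\alpha-\delta)
\]
is a strictly concave function of $r$. Its maximum is attained at $r=\cos\alpha/\cos(\alpha-\delta)$ and equals
\begin{equation}\label{hint}
\Re(p)\log\frac{\cos\alpha}{\cos(\alpha-\delta)}+\Im(p)\delta=h=\Re(p)\int_0^\delta(\delta-v)\sec^2(\alpha-v)\,dv .
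\end{equation}
The second equality is Taylor's formula in $\delta$. We conclude that
\begin{equation}\label{outside}
\left|P-\sqrt{\pi/2}\,\rho\,|e^{-J(p)}|e^h\right|\le\tfrac74+C(\alpha)\rho ,
\end{equation}
which contains \eqref{b3}.

\section{Proof of the optimality of the bounds}\label{sec4}

In this section, we prove Theorem \ref{thm2}. We now know that $\Pi_p$ is bounded on each ray, so M\"obius inversion may be applied to \eqref{rep}:
\[
\Pi_p(2\pi a)=\zeta(2N)\sum_{n=1}^\infty\frac{\mu(n)}{n^{2N}}\Theta_N(s,an).
\]
Since $\sum|\mu(n)|n^{-2N}=\zeta(2N)/\zeta(4N)$, it follows that
\begin{equation}\label{mob}
\frac{\zeta(4N)}{\zeta(2N)^2}P\le K_N(s,\theta)\le P .
\end{equation}
The factor on the left is $1+\Oh(4^{-N})$. Its Euler product shows that it increases with $N$, so it is at least $\frac25$. It remains to study $P$.

\begin{proposition}\label{prop3}
If $|\psi|\le\frac\pi2$, then $P=\frac12\rho\,m_\alpha(\rho\cos\psi)+\Oh(1)$.
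\end{proposition}

\begin{proof}
Assume that $\psi\le0$, and put
\begin{equation}\label{nota}
\epsilon=\psi+\tfrac\pi2,\qquad y=\rho\sin\epsilon=\rho\cos\psi,\qquad\ell=\frac{1+y}\rho,\qquad\frac{iw}p=re^{i\epsilon},\qquad\omega(r)=\rho\,\eta(re^{i\epsilon}).
\end{equation}
By Section \ref{sec3} and \eqref{mbound}, both $P$ and $\rho m_\alpha(y)$ are $\Oh(1+1/\ell)$. We may therefore suppose that $\ell$, and hence $\epsilon$ and $1/\rho$, are below a suitable absolute constant. Let $X$ be the constant in Proposition \ref{proploc}, and let $X_1=(X+1)/c_1$.

Suppose that $|r-1|\ge X_1\ell$. Then \eqref{etalow} gives $|\omega(r)|\ge X(1+y)$. Since $\epsilon-\sin\epsilon\le\frac12\sin^2\epsilon$ and $\sin\epsilon\le|r-1|$, we also have
\[
|\Im(\omega(r)^2)|=2\rho^2|r\sin\epsilon-\epsilon|\ge\rho^2|r-1|\sin\epsilon\ge Xy(1+y).
\]
Propositions \ref{prop2} and \ref{proploc} then show that $|\Pi_p(w)|\le\frac12\rho m_\alpha(y)+\frac74$.

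Suppose now that $|r-1|\le X_1\ell$. Then $\omega(r)=\rho(r-1)+iy+\Oh(\rho\ell^2)$, and $\rho\ell^2=\ell(1+y)$. On the segment joining $\omega(r)$ to $\rho(r-1)+iy$, we have
\begin{equation}\label{der}
g_\alpha'=\Oh((1+y)^{-2}).
\end{equation}
Indeed, if $y\le1$, the segment lies in a fixed compact set. If $y>1$, it lies in $\Im(\omega)\ge y/2$, and \eqref{glap} applies. Thus Proposition \ref{prop2} gives
\begin{equation}\label{near}
|\Pi_p(w)|=\tfrac12\rho\,|g_\alpha(\rho(r-1)+iy)|+\Oh(1)\qquad\text{for }|r-1|\le X_1\ell .
\end{equation}
By Proposition \ref{proploc}, the maximum of the main term over these $r$ is $\frac12\rho m_\alpha(y)$.
\end{proof}

Put $Q=\frac12\rho\,m_\alpha(\rho b)$. In view of \eqref{mob}, formula \eqref{asy} will follow once we show that $P/Q\to1$ uniformly as $|p|\to+\infty$, at the stated rate when $|\psi|\le\frac\pi2$.

\smallskip
\emph{The case $|\psi|\le\frac\pi2$.} Let $\epsilon=\frac\pi2-|\psi|$, so that $b\asymp\epsilon$. If $\epsilon\ge|p|^{-1/3}$, then \eqref{rat} and \eqref{glap} show that both $P$ and $Q$ are equal to $\kappa(\psi)(1+\Oh(|p|^{-1}\epsilon^{-2}))$. If $\epsilon<|p|^{-1/3}$, then $b=\sin\epsilon\cos\epsilon$. The bound for $g'_\alpha$ in \eqref{glap} gives $\rho m_\alpha(\rho\sin\epsilon)-\rho m_\alpha(\rho b)=\Oh(\epsilon)$, so $P=Q+\Oh(1)$ by Proposition \ref{prop3}. Also $1/Q=\Oh(|p|^{-1/3})$ by \eqref{mbound}. In both cases, $P/Q=1+\Oh(|p|^{-1/3})$.

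\smallskip
\emph{The case $|\psi|>\frac\pi2$.} Let $\psi=-\frac\pi2-\delta$ and $y=\rho b=-\sqrt{2h\cos\alpha}$. By \eqref{mneg},
\begin{equation}\label{Qout}
Q=\sqrt{\pi/2}\,\rho\left(e^h+\Oh(1)\right).
\end{equation}
It suffices to prove that $P/Q\to1$ along every sequence for which $|p|\to+\infty$, $\alpha\to\alpha_0$ and $h\to h_0\in[0,+\infty]$. For $h_0=+\infty$, this follows from \eqref{binet}, \eqref{outside} and \eqref{Qout}. Suppose that $h_0$ is finite.

Using $\cos(\alpha-v)\le\cos\alpha+v$ in \eqref{hint}, and then $t-\log(1+t)\ge t^2/(2+2t)$ with $t=\delta/\cos\alpha$, we find
\[
h\ge\frac{\rho^2\delta^2}{2(\cos\alpha+\delta)} .
\]
Hence $\rho\delta$ is bounded, and it tends to $0$ if $\cos\alpha_0=0$. If $\cos\alpha_0>0$, then \eqref{hint} gives $2h\cos\alpha\sim\rho^2\delta^2$. In either case, $-\rho\delta$ and $y$ have the common limit $y_0=-\sqrt{2h_0\cos\alpha_0}$.

We apply \eqref{unif}, with the lower signs, to $\Pi_p(we^{\pi i})$ in \eqref{conn}. Using \eqref{binet} and \eqref{gid}, we obtain
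\[
\Pi_p(w)=-\tfrac i2\rho\,g_\alpha(\rho\,\eta(\lambda))+\Oh(e^h),\qquad\lambda=iw/p=re^{-i\delta}.
\]
Since $m_\alpha(y)\ge m_\alpha(0)\ge\frac38$, it is enough to show that the suprema of $|g_\alpha|$ on the two curves
\[
\omega=\rho\,\eta\big((1+x/\rho)e^{-i\delta}\big)\quad(x>-\rho)\qquad\text{and}\qquad\omega=x+iy\quad(x\in\mathbb R)
\]
have the same limit. Let $E_\alpha(\omega)=\exp(-\frac12e^{i\alpha}\omega^2)$, so that $E_\alpha(\rho\eta(\lambda))=e^{-pf(\lambda)}$. Both curves have the following properties.
\begin{itemize}
\item[(a)] $\Im(\omega)\le0$ and $|\omega|\ge c_1\min(\rho,|x|)$.
\item[(b)] $\omega\to x+iy_0$, uniformly for bounded $x$.
\item[(c)] $\log|E_\alpha(\omega)|$ is a concave function of $x$ whose maximum is $h$.
\end{itemize}
Property (c) was shown in Section \ref{sec3} for the first curve, and it is \eqref{Emax} for the second. We show that (a)--(c) determine the limit.

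Suppose that $\cos\alpha_0>0$. For large fixed $x_1$, the values $|E_{\alpha_0}(\pm x_1+iy_0)|$ are arbitrarily small, whereas $|E_{\alpha_0}(iy_0)|\ge1$. By (b) and (c), $|E_\alpha(\omega)|$ is eventually arbitrarily small for all $|x|\ge x_1$. By (a) and \eqref{gall}, the same is true of $|g_\alpha(\omega)|$. It now follows from (b) that the supremum tends to $m_{\alpha_0}(y_0)$.

Suppose that $\cos\alpha_0=0$, so that $y_0=0$. For fixed $x_1\ge X$, the supremum over $|x|\le x_1$ tends to $m_{\alpha_0}(0)$, by (b) and Proposition \ref{proploc}. By \eqref{gall}, the supremum over $|x|\ge x_1$ is eventually at most $\sqrt{2\pi}e^h+2/(c_1x_1)$. If $h_0=0$, the limit is therefore $m_{\alpha_0}(0)$, since this number exceeds $\sqrt{2\pi}$ by \eqref{over}. If $h_0>0$, the maximum point in (c) tends to infinity, because $|E_\alpha(\omega)|\to1$ for bounded $x$. At that point $|g_\alpha(\omega)|\ge\sqrt{2\pi}e^{h}-o(1)$, by (a) and \eqref{glow}. In both cases, the supremum tends to $\max(m_{\alpha_0}(0),\sqrt{2\pi}e^{h_0})$. This completes the proof of \eqref{asy}.

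\smallskip
We finish by proving \eqref{order}. By \eqref{mob}, we have to show that $U=\Oh(P)$. Choose $p_0\ge1$ such that $P\ge Q/2$ whenever $|p|\ge p_0$, and suppose first that $|p|\ge p_0$. If $|\psi|\le\frac\pi2$, then $b\le\cos\psi$, so \eqref{mbound} gives $Q\ge\frac3{32}\min(\rho,\sec\psi)$, while $U\le\min(4\rho,\sec\psi)$. If $|\psi|>\frac\pi2$, then $U=\Oh(\rho e^h)$, and $\rho e^h=\Oh(Q)$ by \eqref{Qout} and $Q\ge\frac3{16}\rho$. Finally, if $|p|<p_0$, then $U\le P+\Oh(1)$ by \eqref{b2} and \eqref{outside}. Here $P\ge1$, because $\Pi_p(w)\to1$ as $w\to\infty$ along the ray. Theorem \ref{thm2} is proved.

\section{Application to the Riemann zeta function}\label{sec5}

For a positive integer $a$, we have $\zeta(s)=\sum_{n<a}n^{-s}+\zeta(s,a)$, and \eqref{exp} becomes the Euler--Maclaurin formula for $\zeta(s)$. In this case $\psi=-\alpha$, and Theorem \ref{thm1} gives
\[
|R_N(s,a)|\le|T_N(s,a)|\min\left(\frac12+\frac{|p|}{2\Re(p)},\;\frac74+C\Big(\frac\pi2\Big)|p|^{\frac12}\right).
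\]
This improves Backlund's bound for every non-real $s$ with $(s)_{2N-1}\neq0$. For $s=\frac12+it$, fixed $N$ and large $|t|$, his factor is about $|t|/(2N-\frac12)$. By Theorem \ref{thm3}, the best factor valid for all $a$ is $C(\frac\pi2)|t|^{1/2}/\zeta(2N)+\Oh(N)$. The order $|t|^{1/2}$ is the one suggested by the approximate functional equation \cite[\S25.9]{NIST}.

We now prove Theorem \ref{thm3}. We may assume that $\Im(s)\ge0$. We use the notation \eqref{nota}, in which now
\[
w=2\pi a,\qquad r=w/|p|,\qquad\epsilon=\tfrac\pi2-\alpha,\qquad y=\Re(p)/\rho .
\]
If $\ell$ exceeds a fixed positive constant, then all terms in the first formula of \eqref{pos} are $\Oh(1)$. So let $\ell$ be small. We need two estimates.

First, take $\gamma=-\arg z$ in \eqref{int} for $z=\pm iw$. Since $|(1\pm it/w)^{-p}|\le e^{\pm\Im(p)\arctan(t/w)}$ for $t\geq 0$, we get
\begin{equation}\label{large}
|\Pi_p(w)|\le\int_0^{+\infty}e^{-t}\cosh(\Im(p)t/w)\,dt\le\frac1{1-r^{-2}}\qquad\text{for }r>1 .
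\end{equation}

Second, we claim that
\begin{equation}\label{small}
|\Pi_p(w)|\le1.01\,rP+\Oh(1)\qquad\text{for }r\le0.55 .
\end{equation}
By \eqref{unif}, \eqref{etalow} and \eqref{gall}, we have $|\Pi_p(w)|\le\sqrt{\pi/2}\,\rho\,|e^{-pf(iw/p)}|+\Oh(1)$ for these $r$. As $\epsilon$ is small,
\[
|e^{-pf(iw/p)}|=\big(re^{1-\epsilon\cot\epsilon}\big)^{\Re(p)}\le(1.01\,r)^{\Re(p)} .
\]
Let $d_0$ be the constant in \eqref{over}. If $y>d_0$, then $\Re(p)>d_0\rho$, and so $\Pi_p(w)=\Oh(1)$. If $y\le d_0$, then $P\ge\sqrt{\pi/2}\,\rho-\Oh(1)$ by Proposition \ref{prop3} and \eqref{over}, and \eqref{small} follows because $\Re(p)\ge1$.

We insert these estimates into \eqref{rep}. By \eqref{large}, the terms with $nr\ge1.02$ contribute $\Oh(1)$ in total. Therefore
\begin{align}
\zeta(2N)\Theta_N(s,a)&=\Pi_p(w)+\Oh(1)&&\text{if }r\ge0.55,\label{first}\\
\zeta(2N)|\Theta_N(s,a)|&\le\big(0.56+\tfrac14\big)P+\Oh(1)&&\text{if }0.34\le r<0.55,\nonumber\\
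\zeta(2N)|\Theta_N(s,a)|&\le\big(0.35+\zeta(2)-1\big)P+\Oh(1)&&\text{if }r<0.34.\nonumber
\end{align}
Since $\zeta(2)<1.65$, we obtain $\zeta(2N)K_N(s,0)\le P+\Oh(1)=\frac12\rho m_\alpha(y)+\Oh(1)$.

For the lower bound, use Proposition \ref{proploc} to choose $x_0$ with $|x_0|\le X(1+y)$ and $|g_\alpha(x_0+iy)|=m_\alpha(y)$. As $a$ runs through the integers, $\rho(r-1)$ moves in steps of $2\pi/\rho$. Hence there is a positive integer $a$ with $|\rho(r-1)-x_0|\le2\pi/\rho$, and then $|r-1|\le X_1\ell$. The estimate \eqref{der} holds between $x_0+iy$ and $\rho(r-1)+iy$, for the same reason as before. So \eqref{near} and \eqref{first} give $\zeta(2N)|\Theta_N(s,a)|\ge\frac12\rho m_\alpha(y)-\Oh(1)$. This proves the first formula in \eqref{pos}, both for real and for integer $a$.

It remains to deduce the second formula. If $y>1$, then both of its sides are $\Oh(\rho)=\Oh(\Re(p))$. If $y\le1$, then $m_\alpha(y)=\max_{|x|\le2X}|g_\alpha(x+iy)|$ by Proposition \ref{proploc}, and this is a Lipschitz function of $(\alpha,y)$. Thus $m_\alpha(y)=m_{\pi/2}(0)+\Oh(\Re(p)/\rho)$. Since $\rho=|\Im(s)|^{1/2}+\Oh(\Re(p))$, the proof is complete.

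\section{Discussion}\label{sec6}

We begin by comparing our bounds with the earlier ones. Take $p=n(1+i)$ and $\theta=-\frac\pi8$. The three quantities in \eqref{old} grow exponentially with $n$, whereas \eqref{b1} gives $K_N(s,\theta)<1.81$ for all $n$. On the other hand, if $\alpha$ and $\theta$ are fixed and $|\psi|>\frac\pi2$, then $h$ is a positive multiple of $|p|$. By \eqref{order}, $K_N(s,\theta)$ then does grow exponentially, even when $|\theta|<\frac\pi2$. So $|\psi|\le\frac\pi2$ is the exact region in which exponential factors can be avoided. For real $s$ and $|\theta|\le\frac\pi2$, the bounds $\kappa(\theta)$ and $1+\frac12\chi(p)$ of \cite[Section 5]{Nemes} have the same leading terms as ours and slightly smaller lower-order terms. In that case, what is new is the formula \eqref{asy} for all rays.

The quantity $\Theta_N$ is a weighted mean of values of $\Pi_p$ on one ray. Therefore \eqref{rat}, \eqref{unif} and \eqref{large} also yield explicit estimates that depend on $|a|$. For example, for $-\frac\pi2\le\psi\le0$,
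\[
\left|\Theta_N(s,a)+\frac{i\rho}{2\zeta(2N)}\sum_{n=1}^\infty\frac{g_\alpha(\rho\,\eta(2\pi ian/p))}{n^{2N}}\right|\le\frac74 .
\]

Next, we consider the hypotheses on $\Re(p)$. From $\zeta(s,a)=a^{-s}+\zeta(s,a+1)$ and \eqref{exp}, we get
\begin{equation}\label{zero}
a^{2N}R_N(s,a)=a^p\zeta(s,a+1)+\Oh(|a|)\qquad\text{as }a\to0,
\end{equation}
where, exceptionally, the implied constant depends on $s$ and $N$. If $\Re(p)<0$ and $s$ is not a negative even integer, then $\zeta(s)\neq0$, and so $R_N/T_N$ is unbounded on every ray. Hence the range of Theorem \ref{thm1} cannot be extended to any larger open half-plane of values of $s$.

The condition $\Re(p)\ge1$ in Theorem \ref{thm3} cannot be replaced by $\Re(p)>0$. Take $N=1$ and $s=-1+it$. By \eqref{zero}, $|R_1/T_1|\to12|\zeta(s)/s|$ as $a\to0+$. By the functional equation, this limit is asymptotic to $\sqrt{\pi t/2}\,|\zeta(2+it)|/\zeta(2)$ as $t\to+\infty$. Now $\limsup|\zeta(2+it)|=\zeta(2)$ and $C(\frac\pi2)/\zeta(2)<\sqrt{\pi/2}$. By continuity in $s$, formula \eqref{pos} fails for suitable large $t$ and small $\Re(p)>0$.

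Two points remain open. We do not know the best additive constant in \eqref{b2}. For fixed $N$ and non-real $a$, we have not determined the factor $1+\Oh(4^{-N})$ in \eqref{asy} beyond the inequalities \eqref{mob}.

\appendix

\section{Bounds for the function $g_\alpha$}\label{app}

In this appendix, $|\alpha|\le\frac\pi2$ and $E_\alpha(\omega)=\exp(-\frac12e^{i\alpha}\omega^2)$. The function $g_\alpha(\omega)$ is entire in $\omega$ and smooth in $\alpha$. Directly from \eqref{gdef},
\begin{equation}\label{gid}
g_\alpha(\omega)+g_\alpha(-\omega)=\sqrt{2\pi}\,e^{\frac i2\alpha}E_\alpha(\omega),\qquad g_\alpha'(\omega)=e^{i\alpha}(i-\omega g_\alpha(\omega)),\qquad\overline{g_{-\alpha}(\bar\omega)}=g_\alpha(-\omega).
\end{equation}
In particular, $m_{-\alpha}=m_\alpha$. For $y=\Im(\omega)>0$, rotating the path gives $g_\alpha(\omega)=\int_0^{+\infty}\exp(i\omega t-\frac12e^{-i\alpha}t^2)dt$. It follows that
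\begin{equation}\label{glap}
|g_\alpha(\omega)|\le y^{-1},\qquad|g_\alpha'(\omega)|\le y^{-2},\qquad|g_\alpha(iy)-y^{-1}|\le y^{-3}.
\end{equation}

\begin{proposition}\label{propg}
Let $\nu=\min(\sqrt{\pi/2},2/|\omega|)$. Then
\begin{align}
|g_\alpha(\omega)|&\le\nu+\sqrt{2\pi}\,|E_\alpha(\omega)|&&\text{for all }\omega,\label{gall}\\
|g_\alpha(\omega)|&\le\nu+\sqrt{2\pi}\exp\left(-\tfrac12\max\big(|\Im(\omega^2)|,|\omega|^2\cos\alpha\big)\right)&&\text{if }\Im(\omega)\ge0,\label{gup}\\
|g_\alpha(\omega)|&\ge\sqrt{2\pi}\,|E_\alpha(\omega)|-\nu&&\text{if }\Im(\omega)\le0,\ |E_\alpha(\omega)|>1.\label{glow}
\end{align}
\end{proposition}

\begin{proof}
If $\Im(e^{i\alpha/2}\omega)\ge0$, then $|g_\alpha(\omega)|\le\nu$. This follows by estimating \eqref{gdef} directly, and again after one integration by parts. Otherwise the same bound holds at $-\omega$, and \eqref{gid} gives \eqref{gall}.

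For \eqref{gup}, we may assume that $\alpha>0$ and $\Im(e^{i\alpha/2}\omega)<0\le\Im(\omega)$. Then $\omega=-|\omega|e^{-i\beta}$ with $0\le\beta<\frac\alpha2$, and
\begin{equation}\label{on}
\Re(e^{i\alpha}\omega^2)=|\omega|^2\cos(\alpha-2\beta)\ge|\omega|^2\max(\sin2\beta,\cos\alpha).
\end{equation}
Thus \eqref{gup} follows from \eqref{gall}.

Under the conditions of \eqref{glow}, inequality \eqref{on} fails at $-\omega$. Hence $\Im(-e^{i\alpha/2}\omega)\ge0$ and $|g_\alpha(-\omega)|\le\nu$, and \eqref{gid} completes the proof.
\end{proof}

\begin{proposition}\label{propm}
Suppose that $y\ge0$ or $|\alpha|<\frac\pi2$. Then $m_\alpha(y)$ is the supremum of $|g_\alpha|$ on the half-plane $\Im(\omega)\ge y$. The number $m_\alpha(0)$ is non-decreasing in $|\alpha|$, and $m_0(0)=\sqrt{\pi/2}$. Moreover,
\begin{align}
\frac3{8(1+y)}\le m_\alpha(y)&\le\min\left(3\sqrt{\pi/2},\,\frac1y\right)&&\text{if }y\ge0,\label{mbound}\\
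m_\alpha(y)&=\sqrt{2\pi}\exp\left(\frac{y^2}{2\cos\alpha}\right)+\Oh(1)&&\text{if }y\le0,\ |\alpha|<\tfrac\pi2.\label{mneg}
\end{align}
Finally, there is an absolute constant $d_0>0$ such that
\begin{equation}\label{over}
m_\alpha(y)\ge\sqrt{2\pi}+d_0\qquad\text{if }0\le y\le d_0\text{ and }\cos\alpha\le d_0 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{propg}, $g_\alpha$ is bounded on the half-plane, so the first statement follows from the Phragm\'en--Lindel\"of principle. Since $|g_\alpha(\omega)|=|g_0(e^{i\alpha/2}\omega)|$ and $m_\alpha=m_{-\alpha}$, the number $m_\alpha(0)$ is the supremum of $|g_0|$ on the sector $-\frac12|\alpha|\le\arg\omega\le\pi+\frac12|\alpha|$. This sector grows with $|\alpha|$. For $\alpha=0$, the supremum is $g_0(0)=\sqrt{\pi/2}$.

The upper bounds in \eqref{mbound} follow from \eqref{gup} and \eqref{glap}. For $y\ge2$, \eqref{glap} gives $m_\alpha(y)\ge3/(4y)$, and for $y\le2$ we have $m_\alpha(y)\ge m_\alpha(2)\ge\frac38$. Formula \eqref{mneg} follows from \eqref{gid}, \eqref{gup} and the identity
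\begin{equation}\label{Emax}
\log|E_\alpha(x+iy)|=\frac{y^2}{2\cos\alpha}-\frac{\cos\alpha}2(x-y\tan\alpha)^2 .
\end{equation}

By Watson's lemma, $g_{\pi/2}(x)\sim i/x$ as $x\to+\infty$. Take a large $x$ with $e^{i\pi/4-ix^2/2}=-i$. Then \eqref{gid} gives $|g_{\pi/2}(-x)|=\sqrt{2\pi}+(1+o(1))/x>\sqrt{2\pi}$. Fixing this $x$, we obtain \eqref{over} by continuity in $\alpha$ and $y$.
\end{proof}

\begin{proposition}\label{proploc}
There is an absolute constant $X\ge1$ such that, for all $y\ge0$, the supremum of $|g_\alpha(\omega)|$ over the set
\[
\Im(\omega)\ge0,\qquad|\omega|\ge X(1+y),\qquad|\Im(\omega^2)|\ge Xy(1+y)
\]
is smaller than $m_\alpha(y)$. In particular, $m_\alpha(y)=\max_{|x|\le X(1+y)}|g_\alpha(x+iy)|$.
\end{proposition}

\begin{proof}
If $y\le d_0$ and $\cos\alpha\le d_0$, then \eqref{gup} gives $|g_\alpha(\omega)|\le\sqrt{2\pi}+2/X$, and we apply \eqref{over} with $X>2/d_0$. Otherwise, the maximum in \eqref{gup} is at least $Xd_0(1+y)$. Since $e^{-t}\le1/t$ for $t>0$, we get
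\[
|g_\alpha(\omega)|\le\frac{2+2\sqrt{2\pi}/d_0}{X(1+y)},
\]
which is smaller than the lower bound in \eqref{mbound} when $X$ is large. The last statement follows because the points $x+iy$ with $|x|\ge X(1+y)$ belong to the set in question.
\end{proof}

\end{document}
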